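\documentclass[aps,prl,reprint,amsmath,amssymb,nofootinbib]{revtex4-2}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\newcommand{\F}{\mathcal F}
\newcommand{\bh}{\boldsymbol h}
\newcommand{\dd}{\mathrm d}
\newcommand{\Res}{\operatorname{Res}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}
\title{An elementary proof of the KPZ relation for conformal blocks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cai, Jin, Sun and Wu reconstruct disk two-point functions from quantum gravity through an inversion formula for Virasoro conformal blocks of central charges $c$ and $26-c$. Their derivation relies on a vanishing theorem for BRST cohomology. We give a short direct proof, which uses one splitting of a tensor product of Verma modules and the commutation relations of $L_{\pm1}$ and $L_{\pm2}$. It needs no ghosts, cohomology or free fields. The central charge and the four external weights in the underlying identity are arbitrary.
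\end{abstract}
\maketitle

\textit{Introduction.---}
The Knizhnik--Polyakov--Zamolodchikov (KPZ) relation~\cite{KPZ} converts the exponents of a critical model on a random surface into those of the same model in the plane. Cai, Jin, Sun and Wu~\cite{CJSW} recently lifted it from exponents to disk two-point functions. They recovered the loop-model formulas of~\cite{DJNRS,JSW} and obtained new ones for the Fuzzy Potts model.

Their result rests on one algebraic fact. In a tensor product of generic Verma modules of total central charge $26$, a primary vector of weight one and positive level is a sum of descendants. In~\cite{CJSW}, which contains the only derivation of the inversion formula known to us, this fact is drawn from the vanishing of relative BRST cohomology~\cite{BMP}. That route requires the ghost system, the BRST operator and a computation of its cohomology.

In this Letter we prove the fact directly. The device comes from Goddard and Thorn's proof of the no-ghost theorem~\cite{GT}. They split a physical state into a sum of descendants and a complementary part, and show with the operators $L_1$ and $L_2+\frac32L_1^2$ that both parts are physical. Their complement is built from light-cone oscillators. Our observation is that a tensor product of Verma modules already contains a suitable complement: the first factor, tensored with the highest-weight vector of the second. A primary vector in this complement is a singular vector of the first factor, so it vanishes.

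The reduction to this fact, and the passage from the resulting identity to the integral transform, follow~\cite{CJSW}. We prove both in full. Below we state the results, derive them, and test them on examples. The Supplementary Material (SM) concerns the class of test functions.

\textit{Main results.---}
Fix $c\in\mathbb C$ and external weights $\bh=(h_1,h_2,h_3,h_4)\in\mathbb C^4$ at $(0,x,1,\infty)$, and let $\bh^\vee=(1-h_1,\dots,1-h_4)$. The block with internal weight $s$ and its dual are
\begin{equation}\label{eq:blocks}
\begin{aligned}
\F_s(x)&=x^{s-h_1-h_2}\sum_{n\ge0}B_n^c(s;\bh)\,x^n,\\
\F^\vee_s(x)&=x^{h_1+h_2-s-1}\sum_{m\ge0}B_m^{26-c}(1-s;\bh^\vee)\,x^m .
\end{aligned}
\end{equation}
The coefficients, recalled in~\eqref{eq:ward}, are rational in $s$.

\smallskip\noindent\textbf{Theorem 1.}
\emph{For all $c$, $\bh$ and $n\ge0$, as rational functions of $s$,}
\begin{equation}\label{eq:orth}
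\sum_{j=0}^nB_j^c(s-n;\bh)\,B^{26-c}_{n-j}(1-s;\bh^\vee)=\delta_{n0}.
\end{equation}

This identity yields the block transform of~\cite{CJSW},
\begin{equation}\label{eq:transform}
\boxed{
\begin{aligned}
\widehat f(s)&=\int_0^1f(y)\,\F_s^\vee(y)\,\dd y,\\
f(x)&=\frac1{2\pi i}\int_{\mathcal C}\widehat f(s)\,\F_s(x)\,\dd s .
\end{aligned}}
\end{equation}
Where the first integral diverges, $\widehat f$ denotes its analytic continuation from $\Re s\ll0$. In~\cite{CJSW}, Eq.~\eqref{eq:transform} is asserted for suitable $f$ and $\mathcal C$, and derived by integrating the expansions~\eqref{eq:blocks} term by term. We now make these conditions explicit.

It costs nothing to allow a general expansion variable. Let $z(x)$ be a diffeomorphism of $(0,1)$ onto $(0,R)$, and let $\rho(x)$ be smooth and nowhere zero. Assume that $z/x$ and $x^{h_1+h_2}\rho$ are analytic and equal to $1$ at $x=0$. Define rational functions $a_n,b_m$ by
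\begin{equation}\label{eq:frame}
\begin{aligned}
\F_s(x)&=\rho\sum_{n\ge0}a_n(s)\,z^{s+n},\\
\F^\vee_s(x)\,\dd x&=\rho^{-1}\sum_{m\ge0}b_m(s)\,z^{m-s-1}\,\dd z .
\end{aligned}
\end{equation}
The choice $z=x$, $\rho=x^{-h_1-h_2}$ gives back~\eqref{eq:blocks}.

Let $\mathcal C=\{\gamma+\kappa t^2+it:t\in\mathbb R\}$ with $\kappa\ge0$, oriented upward. We require that $a_n,b_m$ have no poles in the closed region $\Omega$ to the left of $\mathcal C$. For $c=1-6(\beta-\beta^{-1})^2$, the Kac determinant formula~\cite{KR} confines these poles to the points
\[
s=\tfrac{c-1}{24}+\tfrac14\bigl(j\beta\pm k\beta^{-1}\bigr)^2,\qquad j,k\in\mathbb Z_{\ge1}.
\]
For $c\le1$, any $\gamma<\frac{c-1}{24}$ is therefore allowed. This includes the parabolas $s=(P+i\delta)^2+\frac{c-1}{24}$, $P\in\mathbb R$, $\delta>0$, of~\cite{CJSW}.

Fix $x\in(0,1)$. We call $f$ a \emph{test function} if its ordinary Mellin transform
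\[
M(s)=\int_0^R(f/\rho)\,z^{-s-1}\,\dd z
\]
converges for $\Re s\ll0$ and has three properties at $z=z(x)$:
(i) $M$ continues holomorphically to $\Omega$;
(ii) $M(s)z^s$ decays faster than any power of $|s|$ in $\Omega$, within each bounded horizontal distance of $\mathcal C$;
(iii) Mellin inversion holds along $\mathcal C$, that is, $f/\rho=\frac1{2\pi i}\int_{\mathcal C}M(s)z^s\,\dd s$.
For a vertical line, every $f\in C_c^\infty(0,1)$ qualifies. Inserting~\eqref{eq:frame} into~\eqref{eq:transform} gives the level expansion
\begin{equation}\label{eq:level}
\begin{aligned}
\widehat f(s)\,\F_s(x)&=\sum_{n,m\ge0}T_{nm}(s),\\
T_{nm}(s)&=\rho\,a_n(s)\,b_m(s)\,M(s-m)\,z^{s+n}.
\end{aligned}
\end{equation}

\smallskip\noindent\textbf{Theorem 2.}
\emph{For every test function $f$ and every $N\ge0$,}
\begin{equation}\label{eq:levelN}
\frac1{2\pi i}\int_{\mathcal C}\;\sum_{n+m=N}T_{nm}(s)\,\dd s=\delta_{N0}\,f(x).
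\end{equation}
\emph{Hence \eqref{eq:transform} holds whenever \eqref{eq:level} is valid on $\mathcal C$ and can be integrated level by level.}
\smallskip

Equations~\eqref{eq:orth} and~\eqref{eq:levelN} assume nothing about convergence of the blocks. The last clause of Theorem~2 is the convergence assumption also used in~\cite{CJSW}, and we do not remove it. The SM shows that a standard bound on the blocks gives~\eqref{eq:transform} for an explicit large class of $f$.

For the coupling to gravity, take $c\le1$ and $\bh=(h_1,h_2,h_2,h_1)$, and put $s(p)=\frac{c-1}{24}-\frac{p^2}4$. Let $\mathcal Z(x)$ be the Euclidean disk two-point function. Its quantum counterpart is defined in~\cite{CJSW} by integrating $\mathcal Z$ against the Liouville disk two-point function. With the bootstrap expansion of the latter~\cite{DO,ZZ,FZZ}, this reads
\begin{equation}\label{eq:quantum}
\mathcal Q(\sigma)=\int_0^1\!\!\int_0^\infty\!\mathcal Z(x)\cos(\pi\sigma p)\,C(p)\,\F^\vee_{s(p)}(x)\,\dd p\,\dd x .
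\end{equation}
Here $\sigma$ parametrizes the boundary cosmological constant. The coefficient $C$ is the product of the DOZZ and FZZ structure constants, and we use only that it is meromorphic and not identically zero. Set $\widetilde{\mathcal Q}(p)=2\int_0^\infty\mathcal Q(\sigma)\cos(\pi\sigma p)\,\dd\sigma$.

\smallskip\noindent\textbf{Corollary.}
\emph{Suppose that the integrals defining $\mathcal Q$ and $\widetilde{\mathcal Q}$ converge absolutely, and that $f=\mathcal Z$ meets the conditions of Theorem~2. Then}
\begin{equation}\label{eq:kpz}
\boxed{\;\mathcal Z(x)=\frac1{2\pi i}\int_{\mathcal C}\frac{\widetilde{\mathcal Q}(p(s))}{C(p(s))}\,\F_s(x)\,\dd s,\;}
\end{equation}
\emph{where $p(s)$ inverts $s(p)$ and the ratio is continued analytically from $s\ll0$.}
\smallskip

\textit{Derivation of the block transform~\eqref{eq:transform}.---}
Let $V_{c,s}$ be the Verma module with highest-weight vector $|s\rangle$. It carries the bilinear Shapovalov form, for which $\langle L_{-m}u,v\rangle=\langle u,L_mv\rangle$. This form is nondegenerate for all but countably many $s$~\cite{KR}.

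Fix $n\ge1$ and weights with $s_1+s_2+n=1$, and let
\[
V_1=V_{c,s_1},\qquad V_2=V_{26-c,s_2},\qquad \mathcal V=V_1\otimes V_2 .
\]
The operators $D_m=L_m\otimes1+1\otimes L_m$ form a Virasoro algebra of central charge $26$, and $D_0=1$ at level $n$. Put
\[
S=D_{-1}\mathcal V+D_{-2}\mathcal V,\qquad K=V_1\otimes|s_2\rangle .
\]
Since $D_{-1}$ and $D_{-2}$ generate all negative modes, $S$ contains $D_{-m}\mathcal V$ for every $m\ge1$. We write $\equiv$ for equality modulo $S$. The following lemma replaces the BRST argument.

\smallskip\noindent\textbf{Lemma.}
\emph{Let the form on $V_1$ be nondegenerate. If $W\in\mathcal V$ has level $n$ and $D_1W=D_2W=0$, then $W\in S$.}
\smallskip

\noindent\emph{Proof.}
We first show that $\mathcal V=S\oplus K$. The relation $u\otimes L_{-m}w\equiv-L_{-m}u\otimes w$ moves all negative modes to the first factor, so $\mathcal V=S+K$. The Verma module $V_2$ is free over the enveloping algebra of the negative modes, and $L_{-m}\mapsto-L_{-m}$ extends to an anti-automorphism $X\mapsto\overline X$ of that algebra. Hence $u\otimes X|s_2\rangle\mapsto\overline Xu$ is a well-defined map $\mathcal V\to V_1$. It is injective on $K$, and it kills $S$ because $\overline XL_{-m}+\overline{L_{-m}X}=0$. So $S\cap K=0$.

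Now write
\[
W=Y+u\otimes|s_2\rangle,\qquad Y=D_{-1}\chi+D_{-2}\psi,
\]
where $u$ has level $n$, $D_0\chi=0$ and $D_0\psi=-\psi$. Set $\xi=D_1\chi+3\psi$. The commutation relations give
\begin{equation}\label{eq:comm}
\begin{aligned}
D_1Y&=D_{-1}\xi+D_{-2}D_1\psi\equiv0,\\
D_1^2Y&\equiv2D_0\xi=-2\xi,\\
D_2Y&\equiv3D_1\chi+\bigl(4D_0+\tfrac{26}2\bigr)\psi=3\xi .
\end{aligned}
\end{equation}
Thus $D_1$ and $D_2+\frac32D_1^2$ both send $Y$ into $S$. They annihilate $W$, and they act on $K$ as $L_1$ and $L_2+\frac32L_1^2$. Taking components in $K$, we get $L_1u=L_2u=0$. So $u$ is orthogonal to $L_{-1}V_1+L_{-2}V_1$, which contains all vectors of level $n$. Therefore $u=0$ and $W=Y$. \hfill$\square$
\smallskip

\noindent\emph{Proof of Theorem 1.}
The case $n=0$ is clear. For $n\ge1$, take $s_1=s-n$ and $s_2=1-s$. By rationality we may assume that both forms are nondegenerate. The block coefficients are defined~\cite{BPZ} through level-$j$ vectors $v_j\in V_{c,s}$, with $v_0=|s\rangle$ and $v_j=0$ for $j<0$:
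\begin{equation}\label{eq:ward}
\begin{aligned}
L_mv_j&=(s+j-m+mh_2-h_1)\,v_{j-m}\quad(m\ge1),\\
B_j^c(s;\bh)&=\langle v_j',v_j\rangle .
\end{aligned}
\end{equation}
A prime means that $(h_1,h_2)$ is replaced by $(h_4,h_3)$.

Let $v_j\in V_1$ and $w_k\in V_2$ be these vectors for $\bh$ and $\bh^\vee$ respectively, and put $W=\sum_{j+k=n}v_j\otimes w_k$. The left side of~\eqref{eq:orth} is $\langle W',W\rangle$ for the product form. For $m\ge1$ and $j+k=n-m$, the coefficient of $v_j\otimes w_k$ in $D_mW$ is
\begin{multline*}
(s_1+j+mh_2-h_1)+\bigl(s_2+k+m(1-h_2)-(1-h_1)\bigr)\\
=s_1+s_2+n-1=0 .
\end{multline*}
So $D_mW=0$, and likewise $D_mW'=0$. The Lemma gives $W=D_{-1}\chi+D_{-2}\psi$, whence
\[
\langle W',W\rangle=\langle D_1W',\chi\rangle+\langle D_2W',\psi\rangle=0.\qquad\square
\]

\noindent\emph{Proof of Theorem 2.}
For generic $u\in\mathbb C$ and integers $j,m\ge0$, the product $\F_{u+j}\F^\vee_{u+m}\,\dd x$ is a formal Laurent differential. Its residue at the origin vanishes trivially for $j>m$, and is given by~\eqref{eq:orth} for $j\le m$. It therefore equals $\delta_{jm}$, and it may be computed in either coordinate $x$ or $z$.

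By triangularity there is a formal expansion $\rho z^u=\sum_{j\ge0}\lambda_j\F_{u+j}$. Taking residues gives
\[
\lambda_m=\Res\,\rho z^u\F^\vee_{u+m}\,\dd x=b_m(u+m).
\]
Compare the coefficients of $\rho z^{u+N}$ in this expansion, and put $u=s-N$. We obtain the identity of rational functions
\begin{equation}\label{eq:complete}
\sum_{n+m=N}a_n(s-n)\,b_m(s-n)=\delta_{N0}.
\end{equation}

By (i), (ii) and the rationality of $a_nb_m$, the term $T_{nm}$ is holomorphic and rapidly decreasing between $\mathcal C-n$ and $\mathcal C$. Cauchy's theorem lets us replace $T_{nm}(s)$ by $T_{nm}(s-n)$ in~\eqref{eq:levelN}. By~\eqref{eq:complete},
\[
\sum_{n+m=N}T_{nm}(s-n)=\delta_{N0}\,\rho\,M(s)\,z^s ,
\]
and (iii) gives~\eqref{eq:levelN}. Summing over $N$ gives~\eqref{eq:transform}. \hfill$\square$
\smallskip

The shape of $\mathcal C$ and the position of the poles enter only through the contour shift. The proof therefore covers any $c$ and any contour for which this shift is permitted. At a fixed level $N$ there are finitely many poles, so for every complex $c$ and every $f\in C_c^\infty(0,1)$, Eq.~\eqref{eq:levelN} holds on any vertical line far enough to the left.

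\smallskip\noindent\emph{Proof of the Corollary.}
By Fubini's theorem, \eqref{eq:quantum} says that $\mathcal Q$ is the cosine transform of $C(p)\widehat{\mathcal Z}(s(p))$. Cosine inversion gives $\widetilde{\mathcal Q}(p)=C(p)\widehat{\mathcal Z}(s(p))$ for almost every $p>0$. So the ratio in~\eqref{eq:kpz} continues to $\widehat{\mathcal Z}(s)$, and \eqref{eq:transform} becomes~\eqref{eq:kpz}. \hfill$\square$
\smallskip

\textit{Examples.---}
We check~\eqref{eq:orth} at low level, and then describe a case in which the blocks are explicit.

\textit{The first two levels.}
At level one, $B_1^c(s;\bh)=(s+h_2-h_1)(s+h_3-h_4)/2s$. This changes sign under $(s,\bh)\to(-s,\bh^\vee)$, as required. At level two, for $h_1=h_2$ and $h_3=h_4$,
\[
B_2^c(s;\bh)=\frac{s(s+1)^2}{4(2s+1)}+\frac{2(h_1+A)(h_3+A)}{c+E},
\]
where $A=\frac{s(s-1)}{2(2s+1)}$ and $E=\frac{2s(8s-5)}{2s+1}$. Under $s\to-1-s$ we have $A\to-1-A$ and $E\to-26-E$. So the second terms of the two blocks cancel. The first terms add up to $s(s+1)/4$, which cancels the product of the level-one coefficients.

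\textit{The Ashkin--Teller block.}
Take $c=1$ and $h_i=\frac1{16}$, with the elliptic choice of $z,\rho$ given in the SM. Zamolodchikov's exact formula~\cite{Zam86} says that $a_n=\delta_{n0}$. Then \eqref{eq:complete} forces $b_m=\delta_{m0}$, which is the known closed form of the block with central charge $25$ and external weights $\frac{15}{16}$. In this case \eqref{eq:transform} is exactly Mellin inversion in $z$.

\textit{Conclusion.---}
The block transform follows from the splitting $\mathcal V=S\oplus K$ and the three lines~\eqref{eq:comm}. The number $26$ is used once, in the last of those lines. The applications in~\cite{CJSW} use the transform only through~\eqref{eq:kpz}, so they too are independent of BRST cohomology.

\clearpage
\onecolumngrid

\section{Supplementary Material}

This section is not used in the proofs above. It relates the convergence assumption of Theorem~2 to a familiar property of the blocks.

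\subsection{The elliptic expansion}

Let $q(x)$ be the elliptic nome and $d=\frac{c-1}{24}$. Choose
\[
z=16q,\qquad R=16,\qquad
\rho=x^{-h_1-h_2}(1-x)^{d-h_2-h_3}(x/z)^{d}\,\theta_3(q)^{12d-4\sum_ih_i}.
\]
Since $\dd\log q=\dd x/[x(1-x)\theta_3^4]$, the series $\sum a_nz^n$ and $\sum b_mz^m$ are Zamolodchikov's functions $H$~\cite{Zam87} for the block and its dual. His asymptotics $H\to1$ at large internal weight, in a uniform form, would give the following bound on a line $\Re s=\gamma<d$:
\begin{equation}\label{eq:Z}
\text{for each } r<16 \text{ there is } C_r \text{ with }\quad |a_n(s)|+|b_n(s)|\le C_r\,r^{-n}\quad\text{for all } n\ge0,\ \Re s=\gamma .
\end{equation}
The bound is trivial in the Ashkin--Teller example. In general we state it as a hypothesis, since we know no complete proof. See~\cite{LF,BGKRX} for rigorous results on the convergence of blocks.

\subsection{An explicit class of functions}

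\noindent\textbf{Proposition.}
\emph{Let $c\le1$ and assume~\eqref{eq:Z}. Let $f$ be continuous on $(0,1)$. Suppose that, on the line $\Re s=\gamma$, the integral $\int_0^1|f\F_s^\vee|\,\dd y$ is bounded by a polynomial in $|s|$ and $\widehat f$ is integrable. Then \eqref{eq:transform} holds along this line for every $x\in(0,1)$.}

\smallskip\noindent\emph{Proof.}
First let $f\in C_c^\infty(0,1)$, supported in $z\le z_1<16$. Integrating by parts $k$ times in $\log z$ gives
\[
|M(\gamma+it-m)|\le C_k\,(1+m)^k\,z_1^m\,(1+|t|)^{-k}.
\]
Take $k=2$, and use~\eqref{eq:Z} with $r>\max(z_1,z(x))$. Then \eqref{eq:level} is valid and $\sum_{n,m}\int|T_{nm}|\,\dd t<\infty$, so Theorem~2 gives~\eqref{eq:transform}.

Next fix $\varphi\in C_c^\infty(0,1)$. The same estimate shows that $\check\varphi(s)=\int_0^1\varphi\F_s\,\dd x$ decreases rapidly on the line. Hence
\[
\Phi(y)=\frac1{2\pi i}\int\check\varphi(s)\,\F^\vee_s(y)\,\dd s
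\]
is continuous. For any $f$ as in the statement, Fubini's theorem gives
\[
\int_0^1\varphi(x)\Bigl[\frac1{2\pi i}\int\widehat f(s)\,\F_s(x)\,\dd s\Bigr]\dd x=\int_0^1f\,\Phi\,\dd y .
\]
For $f\in C_c^\infty(0,1)$ the bracket equals $f(x)$, so $\Phi=\varphi$. For general $f$, the bracket and $f$ are then continuous functions with the same integral against every $\varphi$, so they agree. \hfill$\square$

\smallskip
By Cauchy's theorem, the line may be replaced by a parabola to its right whenever $\widehat f(s)\F_s(x)$ extends holomorphically to the region between them and is $O(|s|^{-2})$ there.

\end{document}
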